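\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\KH}{\mathcal{K}(H)}
\newcommand{\kn}{\mathcal{K}(\mathcal{N})}
\newcommand{\alg}{\operatorname{Alg}\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}

\numberwithin{equation}{section}

\begin{document}

\title[Nest algebras modulo the compact operators]{Isomorphisms and derivations of nest algebras modulo the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N$ be a nest on a separable infinite dimensional Hilbert space and $\kn$ the ideal of compact operators of $\alg$. We prove that every ring isomorphism between two algebras of the form $\alg/\kn$ extends uniquely to an automorphism of the Calkin algebra, and that every derivation of $\alg/\kn$ is inner. We then show that, for every nest, Ringrose's theorem on the spatiality of isomorphisms is independent of ZFC modulo the compact operators. It holds under the Open Colouring Axiom and fails under the Continuum Hypothesis. The results on isomorphisms hold for all algebras that contain a nest algebra, and for the algebras of causal operators defined by cones in $\mathbb{R}^d$.
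\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $H$ be a separable infinite dimensional complex Hilbert space and $\pi$ the quotient map of $\BH$ onto the Calkin algebra $\Q=\BH/\KH$. An isomorphism between two subalgebras of $\BH$, or of $\Q$, is \textit{spatial} if it is the restriction of a multiplication operator $x\mapsto sxs^{-1}$, with $s$ invertible in $\BH$, respectively in $\Q$. Ringrose proved in 1966 that all isomorphisms between nest algebras are spatial \cite{ring}. Christensen showed that the derivations of a nest algebra are inner \cite{chr}, and Lance that its higher cohomology groups vanish too \cite{lan}.

The same questions were then studied in the presence of compact perturbations. Isomorphisms of the quasitriangular algebras $\alg+\KH$ were investigated by Plastiras \cite{pla}. Wagner proved that the derivations of these algebras are inner \cite{wag}, and Davidson and Wagner determined their automorphisms \cite{dw}. An isomorphism of quasitriangular algebras is spatial because these algebras contain the rank one operators. That reason disappears in the quotient $\alg/\kn$, where $\kn=\alg\cap\KH$. In fact, Andreolas and Anoussis showed in \cite{aa} that the quotient carries no non-zero weakly compact multiplication operator.

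Apostol and Gilfeather classified the algebras $\alg/\kn$ for nests formed by an increasing sequence of finite rank projections \cite{ag}, and Apostol and Davidson continued this work for general nests \cite{ad}. These two papers are the closest to ours. They lead to the following question: \textit{Is every isomorphism between two nest algebras modulo the compact operators spatial?} For the nest $\{0,I\}$ this is the problem of Brown, Douglas and Fillmore on outer automorphisms of $\Q$ \cite{bdf}. Phillips and Weaver constructed such automorphisms from the Continuum Hypothesis (CH) \cite{pw}, and Farah proved that there are none under the Open Colouring Axiom (OCA) \cite{far}. Their results have been extended to many corona C*-algebras; see \cite{cf} and the survey \cite{fgvv}. To our knowledge the question has not been settled for any infinite nest.

In this work we settle it for all nests. In the second section we show that the Calkin algebra is generated by fractions of elements of $\alg/\kn$. In the third section we deduce that every ring isomorphism between two such quotients extends uniquely to the Calkin algebra (Theorem \ref{extension}). In the fourth section we prove that all derivations of $\alg/\kn$ are inner (Theorem \ref{inner}), and that the second cohomology of $\alg$ with compact coefficients vanishes. These results are proved in ZFC. In the last section we show that the answer to the question is positive under OCA, whereas under CH every algebra $\alg/\kn$ has $2^{\aleph_1}$ non-spatial automorphisms (Theorem \ref{main}). The results on isomorphisms apply to any algebra, closed or not, that contains a nest algebra. They also apply to the causal algebras of Example \ref{cone}.

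The method of Sections 3 and 4 comes from the theory of rings of quotients \cite{utu}, \cite{ste}. Isomorphisms and derivations are known to extend to the maximal ring of quotients (for derivations see \cite{tew}); what has to be shown here is that the extensions preserve $\Q$. The automorphisms of Section 5 are built from coherent families of unitaries, as in \cite[Section 1]{far}, and the additional step is to find the unitaries inside the given algebra. We use no result of \cite{ag} or \cite{ad}. We have not compared our ZFC statements with the full texts of those papers, and some overlap, for instance concerning automatic continuity, is possible.

We now fix our notation. For $\eta,\xi\in H$, the operator $\eta\otimes\xi$ sends $h$ to $\langle h,\eta\rangle\xi$. Subrings and subalgebras contain the identity. Algebra isomorphisms and derivations are linear, but they are not assumed to be continuous.

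We regard a nest $\N$ as a complete chain of projections containing $0$ and $I$. Its algebra is $\alg=\{T\in\BH: P^{\perp}TP=0 \text{ for all } P\in\N\}$. This algebra is w*-closed, and its adjoint is again a nest algebra. We write $P_-=\vee\{P'\in\N:P'<P\}$. If $P\in\N$, $\eta\in P_-^{\perp}H$ and $\xi\in PH$, then $\eta\otimes\xi\in\alg$. By the Erdos density theorem, $\alg$ contains a sequence of finite rank contractions that converges strongly to $I$. These facts can be found in \cite{dav}. The algebra $\alg+\KH$ is norm closed \cite{fam}, and we identify $\alg/\kn$ with the subalgebra $\pi(\alg)$ of $\Q$.

\section{AMPLE SUBRINGS OF THE CALKIN ALGEBRA}

Let $A$ be a subring of $\Q$. For $x\in\Q$ we introduce the following right ideal of $A$:
\[
I_x=\{a\in A: xa\in A\}.
\]
We call $x$ a \textit{fraction} over $A$ if $I_x\Q=\Q$, that is, if $\sum_{i=1}^n a_iq_i=1$ for some $a_i\in I_x$ and $q_i\in\Q$. Every element of $A$ is a fraction. If $v\in A$ is a partial isometry with $v^*v\in A$ and $vv^*\in A$, then $v^*$ is a fraction, because $I_{v^*}$ contains $v$ and $1-vv^*$.

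We say that $A$ is \textit{ample} if it satisfies the following conditions:
\begin{enumerate}
\item[(A1)] If $x,y\in\Q$ and $y\neq0$, then $ya\neq0$ for some $a\in I_x$.
\item[(A2)] If $y\in\Q$ and $y\neq 0$, then $0\neq ay\in A$ for some $a\in A$.
\item[(A3)] The fractions over $A$ generate $\Q$ as a ring.
\end{enumerate}
Condition (A1) says that $\Q$ is a right ring of quotients of $A$ in the sense of Utumi \cite{utu}. Applying it $n$ times, we see that for $x_1,\ldots,x_n\in\Q$ and $y\neq0$ there is an $a\in A$ with $ya\neq0$ and $x_ia\in A$ for all $i$. If $A^*$ satisfies (A1), then $A$ satisfies (A2). A subring of $\Q$ that contains an ample subring is ample.

\begin{lemma}\label{series}
Let $\A$ be a w*-closed subalgebra of $\BH$ and $\sum_n T_n$ a strongly convergent series in $\BH$. Suppose that there are $T_n'\in\A$ such that each $T_n-T_n'$ is compact and $\sum_n\|T_n-T_n'\|<\infty$. Then $\sum_nT_n\in\A+\KH$.
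\end{lemma}
\begin{proof}
The operator $\sum_n(T_n-T_n')$ is compact. The partial sums of $\sum_nT_n'$ are bounded and converge strongly, so their limit belongs to $\A$.
\end{proof}

We say that a w*-closed subalgebra $\A$ of $\BH$ has \textit{property} (R) if the following holds. For every finite set $F\subseteq H$ and every $\varepsilon>0$, there are an infinite dimensional subspace $L\subseteq H$ and vectors $\xi'$, $\xi\in F$, such that $\|\xi-\xi'\|<\varepsilon$ and $\eta\otimes\xi'\in\A$ for all $\xi\in F$ and $\eta\in L$.

\begin{proposition}\label{propR}
If $\A$ has property {\rm(R)}, then $\pi(\A)$ satisfies {\rm(A1)} and {\rm(A3)}. If $\A^*$ has property {\rm(R)} as well, then $\pi(\A)$ is ample.
\end{proposition}
\begin{proof}
Let $x=\pi(X)$ and let $(\xi_n)$ be an orthonormal basis of $H$. We apply (R) with $F=\{\xi_n,X\xi_n\}$ and $\varepsilon=2^{-n}$. In the resulting subspace we choose a unit vector $\eta_n$ orthogonal to $\eta_1,\ldots,\eta_{n-1}$. By Lemma \ref{series}, the operators
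\[
V=\sum_n\eta_n\otimes\xi_n\qquad\text{and}\qquad XV=\sum_n\eta_n\otimes X\xi_n
\]
belong to $\A+\KH$. Thus $v=\pi(V)\in I_x$. Since $vv^*=1$, the element $x$ is a fraction, and $yv\neq0$ for every $y\neq0$. The second assertion follows from the first.
\end{proof}

Some nest algebras do not have property (R). Nevertheless, the conclusion holds for all of them.

\begin{theorem}\label{ample}
For every nest $\N$, the algebra $A=\pi(\alg)$ is ample.
\end{theorem}
\begin{proof}
The adjoint of a nest algebra is a nest algebra, so it is enough to prove (A1) and (A3) for every nest. We put
\[
S=\wedge\{P\in\N: P^{\perp}\text{ has finite rank}\}
\]
and consider two cases.

\textit{Case 1: $S^{\perp}$ has finite rank.} Compression to $SH$ changes neither $\Q$ nor $A$, so we may assume that $S=I$. Then $P^{\perp}$ has infinite rank for every $P<I$ in $\N$. We check property (R). If $I_-\neq I$, we take $L=I_-^{\perp}H$ and $\xi'=\xi$. If $I_-=I$, we choose $P<I$ in $\N$ with $\|P^{\perp}\xi\|<\varepsilon$ for all $\xi\in F$, and we take $L=P^{\perp}H$ and $\xi'=P\xi$. Now Proposition \ref{propR} applies.

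\textit{Case 2: $S^{\perp}$ has infinite rank.} The elements $P$ of $\N$ for which $P^\perp$ has finite rank form an infinite sequence $I=P_0>P_1>\cdots$ that decreases to $S$. We choose unit vectors $\eta_n\in(P_{n-1}-P_n)H$. Note that $\eta_n\otimes P_n\zeta\in\alg$ for all $\zeta\in H$.

To prove (A1), let $x=\pi(X)$ and $y=\pi(Y)\neq0$. There is an orthonormal sequence $(\xi_n)$ with $\inf_n\|Y\xi_n\|>0$. It converges weakly to zero and each $P_n^{\perp}$ has finite rank. After passing to a subsequence of $(\xi_n)$ we therefore have
\[
\|P_n^{\perp}\xi_n\|+\|P_n^{\perp}X\xi_n\|<2^{-n}.
\]
Let $V=\sum_n\eta_n\otimes\xi_n$. Lemma \ref{series} gives $\pi(V)\in I_x$. The operator $YV$ is not compact, since $YV\eta_n=Y\xi_n$.

To prove (A3), suppose first that $S$ has infinite rank. Put $s=\pi(S)$ and choose $w\in\Q$ with $w^*w=s^{\perp}$ and $ww^*=s$. We have $w\in s\Q s^{\perp}\subseteq A$, so $w^*$ is a fraction. Every $x\in\Q$ can be written as
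\[
x=sxs^{\perp}+(sxw)w^*+w^*(wxs^{\perp})+w^*(wxw)w^*.
\]
The first term and the three elements in parentheses belong to $s\Q s^{\perp}$. Hence $A$ and $w^*$ generate $\Q$.

Finally, suppose that $S$ has finite rank. After compression to $S^{\perp}H$ we may assume that $S=0$. Listing orthonormal bases of $(P_0-P_1)H,(P_1-P_2)H,\ldots$ one after the other, we obtain an orthonormal basis $(e_n)_{n\geq1}$ of $H$. Then $\zeta\otimes e_k\in\alg$ whenever $\zeta$ lies in the span of $e_1,\ldots,e_k$. Given $x=\pi(X)$, we choose $k_1<k_2<\cdots$ so that $X^*e_n$ is within $2^{-n}$ of the span of $e_1,\ldots,e_{k_n}$. The isometry $V=\sum_ne_n\otimes e_{k_n}$ and the projection $VV^*$ belong to $\alg$. By Lemma \ref{series},
\[
VX=\sum_nX^*e_n\otimes e_{k_n}\in\alg+\KH.
\]
With $v=\pi(V)$ we get $x=v^*(vx)$, where $v^*$ is a fraction and $vx\in A$.
\end{proof}

Ampleness does not require the invariant subspaces to be totally ordered.

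\begin{example}\label{cone}
Let $\Gamma\subseteq\mathbb{R}^d$ be a closed convex cone with non-empty interior, and let $H=L^2(\mathbb{R}^d)$. The \textit{causal algebra} $\A_{\Gamma}$ consists of the operators that leave $L^2(E)$ invariant for every Borel set $E$ with $E+\Gamma\subseteq E$. One may take for $\Gamma$ the positive orthant or the light cone.

Given a ball $B$, there is a ball $B'$ with $B-B'\subseteq\Gamma$. A set $E$ as above that meets $B'$ contains $B$. Hence $\eta\otimes\xi\in\A_{\Gamma}$ for all $\eta\in L^2(B')$ and $\xi\in L^2(B)$, and $\A_{\Gamma}$ has property (R). Since $\A_{\Gamma}^*=\A_{-\Gamma}$, the algebra $\pi(\A_{\Gamma})$ is ample.

We note for later use that $\A_{\Gamma}$ contains compact contractions $K_n$ converging strongly to $I$. Indeed, let $f_n$ be a bounded probability density supported in $\{t\in\Gamma:|t|\leq1/n\}$, and let $K_nh=\chi_{\{|t|\leq n\}}(f_n*h)$.
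\end{example}

\section{EXTENSION OF ISOMORPHISMS}

The first lemma describes the module maps that are associated with fractions.

\begin{lemma}\label{module}
Let $A$ be a subring of $\Q$ satisfying {\rm(A1)} and $J$ a right ideal of $A$ with $J\Q=\Q$. If $f:J\to\Q$ is a homomorphism of right $A$-modules, then there is a $y\in\Q$ such that $f(a)=ya$ for all $a\in J$.
\end{lemma}
\begin{proof}
Write $1=\sum_{i=1}^na_iq_i$ with $a_i\in J$ and $q_i\in\Q$, and put $y=\sum_if(a_i)q_i$. Suppose that $f(a)\neq ya$ for some $a\in J$. By (A1) there is a $c\in A$ such that $(f(a)-ya)c\neq0$ and $q_iac\in A$ for all $i$. However,
\[
f(a)c=f\Big(\sum_ia_i(q_iac)\Big)=\sum_if(a_i)q_iac=yac.\qedhere
\]
\end{proof}

The next lemma shows that the condition $J\Q=\Q$ can be recognized inside the ring $A$. Here we use a special feature of the Calkin algebra: its non-invertible positive elements are divisors of zero.

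\begin{lemma}\label{intrinsic}
Let $A$ be a subring of $\Q$ satisfying {\rm(A2)} and let $a_1,\ldots,a_n\in A$. Then $\sum_ia_i\Q=\Q$ if and only if the only $d\in A$ with $da_1=\cdots=da_n=0$ is $d=0$.
\end{lemma}
\begin{proof}
The necessity is clear. Suppose that $\sum_ia_i\Q\neq\Q$. Then $h=\sum_ia_ia_i^*$ is not invertible. A positive operator $T$ with $\pi(T)=h$ has $0$ in its essential spectrum, so there is an orthonormal sequence $(\xi_k)$ with $\|T\xi_k\|<2^{-k}$. Let $p\neq0$ be the image in $\Q$ of the projection onto the closed span of this sequence. Then $php=0$, and hence $pa_i=0$ for all $i$. By (A2) there is an $a\in A$ with $0\neq ap\in A$, and $d=ap$ annihilates every $a_i$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{extension}
Let $A$ and $B$ be ample subrings of $\Q$. Every ring isomorphism $\varphi:A\to B$ extends to exactly one ring homomorphism $\Phi:\Q\to\Q$, and $\Phi$ is an automorphism. In particular, this holds if $A$ and $B$ are the images of two nest algebras, or of any two subrings of $\BH$ that contain nest algebras.
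\end{theorem}
\begin{proof}
The right ideals $I_x$ are taken with respect to $A$. We first show that, for $x,z\in\Q$,
\begin{equation}\label{faithful}
z\varphi(I_x)=\{0\}\quad\Longrightarrow\quad z=0.
\end{equation}
Let $z\neq0$. Condition (A1) for $B$ gives $c,d\in A$ with $z\varphi(c)=\varphi(d)\neq0$. Condition (A1) for $A$ gives $a\in I_{xc}$ with $da\neq0$. Then $ca\in I_x$ and $z\varphi(ca)=\varphi(da)\neq0$, as required.

Let $R$ be the set of those $x\in\Q$ for which there is an element $\Phi(x)\in\Q$ with
\begin{equation}\label{define}
\Phi(x)\varphi(a)=\varphi(xa)\qquad\text{for all } a\in I_x.
\end{equation}
By (\ref{faithful}) this element is unique. Clearly $A\subseteq R$, the map $\Phi$ extends $\varphi$, and $-R=R$.

We claim that $R$ is a ring and that $\Phi$ is a homomorphism on $R$. Let $x,y\in R$. If $a\in I_{x+y}$ and $b\in I_{xa}$, then $ab\in I_x\cap I_y$. Therefore
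\[
(\Phi(x)+\Phi(y))\varphi(a)\varphi(b)=\varphi(xab)+\varphi(yab)=\varphi((x+y)a)\varphi(b).
\]
Since $b\in I_{xa}$ is arbitrary, (\ref{faithful}) allows us to cancel $\varphi(b)$. Thus $x+y\in R$ and $\Phi(x+y)=\Phi(x)+\Phi(y)$. Similarly, if $a\in I_{xy}$ and $b\in I_{ya}$, then $ab\in I_y$ and $yab\in I_x$. Therefore
\[
\Phi(x)\Phi(y)\varphi(a)\varphi(b)=\Phi(x)\varphi(yab)=\varphi(xyab)=\varphi(xya)\varphi(b).
\]
Cancelling $\varphi(b)$ again, we obtain $xy\in R$ and $\Phi(xy)=\Phi(x)\Phi(y)$.

Next, let $x$ be a fraction over $A$, and choose $a_1,\ldots,a_n\in I_x$ with $\sum_ia_i\Q=\Q$. Lemma \ref{intrinsic}, applied first to $A$ and then to $B$, shows that $\sum_i\varphi(a_i)\Q=\Q$. So the right ideal $J=\varphi(I_x)$ of $B$ satisfies $J\Q=\Q$. The map $\varphi(a)\mapsto\varphi(xa)$ is a homomorphism of right $B$-modules from $J$ into $\Q$. By Lemma \ref{module} it is a left multiplication, which means that $x\in R$. It follows from (A3) that $R=\Q$.

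Any ring homomorphism of $\Q$ that extends $\varphi$ satisfies (\ref{define}), and so it equals $\Phi$. Let $\Psi$ be the extension of $\varphi^{-1}$. The homomorphisms $\Psi\Phi$ and $\Phi\Psi$ extend the identity maps of $A$ and $B$. By uniqueness both are the identity of $\Q$. The last assertion follows from Theorem \ref{ample}.
\end{proof}

We shall use three classical results. A ring automorphism of a simple unital infinite dimensional complex Banach algebra is linear or conjugate linear \cite{kap}. An algebra automorphism of a C*-algebra has the form $\alpha\circ\exp D$, where $\alpha$ is a $*$-automorphism and $D$ is a derivation; see \cite{oka} or \cite[Section 4.1]{sak}. Every derivation of a simple unital C*-algebra, such as $\Q$, is inner \cite[Section 4.1]{sak}.

\begin{corollary}\label{polar}
Every ring isomorphism $\varphi:A\to B$ between ample subalgebras of $\Q$ is linear or conjugate linear. If it is linear, then there are a $*$-automorphism $\alpha$ of $\Q$ and an invertible element $s\in\Q$ such that
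\[
\varphi(a)=s\,\alpha(a)\,s^{-1}\qquad\text{for all } a\in A.
\]
In particular, $\varphi$ is then completely bounded and preserves essential spectra.
\end{corollary}
\begin{proof}
Apply the results just quoted to the extension $\Phi$. In the linear case $\Phi=\alpha\circ\exp D$, where $D(x)=zx-xz$ for some $z\in\Q$. We take $s=\alpha(e^{z})$.
\end{proof}

\begin{remark}
Farah has recently shown that $*$-automorphisms of $\Q$ preserve the Fredholm index \cite{far2}. By Corollary \ref{polar}, the same is true of all algebra isomorphisms between nest algebras modulo the compact operators.
\end{remark}

Theorem \ref{extension} fails for general algebras with a commutative subspace lattice. This can be seen from the four-cycle algebra, which is familiar from the work of Gilfeather and Moore \cite{gm}.

\begin{example}
Identify $\Q$ with $M_4(\Q)$ and let $e_{ij}$ be the matrix units. Let $A$ consist of the matrices whose off-diagonal entries vanish outside the positions $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$. Changing the sign of the $(2,4)$ entry defines an automorphism of $A$. An extension to $\Q$ would fix $e_{11}$, $e_{33}$ and $e_{13}$, and hence $e_{31}$. It would then fix $e_{24}=e_{23}e_{31}e_{14}$, which is impossible. Note that $A$ satisfies (A3).
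\end{example}

\section{DERIVATIONS}

The argument of the previous section has an infinitesimal version.

\begin{proposition}\label{derivation}
Let $A$ be an ample subalgebra of $\Q$ and $\delta:A\to\Q$ a derivation. Then there is a $z\in\Q$ such that $\delta(a)=za-az$ for all $a\in A$.
\end{proposition}
\begin{proof}
For $x\in\Q$ we define
\[
f_x:I_x\to\Q,\qquad f_x(a)=\delta(xa)-x\delta(a).
\]
The Leibniz rule gives $f_x(ab)=f_x(a)b$ for $a\in I_x$ and $b\in A$. Let $R$ be the set of those $x$ for which $f_x$ is left multiplication by an element $D(x)$ of $\Q$. This element is unique by (A1). Clearly $A\subseteq R$ and $D$ extends $\delta$. By Lemma \ref{module}, $R$ contains all fractions.

Let $x,y\in R$. For $a\in I_{x+y}$ and $b\in I_{xa}$ we have
\[
(D(x)+D(y))ab=f_x(ab)+f_y(ab)=f_{x+y}(a)b.
\]
For $a\in I_{xy}$ and $b\in I_{ya}$ we have
\[
(D(x)y+xD(y))ab=f_x(yab)+xf_y(ab)=f_{xy}(ab)=f_{xy}(a)b.
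\]
In both identities $b$ can be cancelled, by (A1). Hence $R$ is a ring, and $D$ is additive and satisfies the Leibniz rule on $R$. By (A3), $R=\Q$. The map $D$ is linear because it vanishes on the scalars. It is therefore a derivation of $\Q$, and so it is inner.
\end{proof}

\begin{theorem}\label{inner}
For every nest $\N$, every derivation of $\alg/\kn$ is inner.
\end{theorem}
\begin{proof}
By Theorem \ref{ample} and Proposition \ref{derivation}, the derivation is implemented by $\pi(Z)$ for some $Z\in\BH$. Then $T\mapsto ZT-TZ$ maps $\alg+\KH$ into itself. By Wagner's theorem \cite{wag}, every derivation of $\alg+\KH$ is inner. Hence there is a $Z_0\in\alg+\KH$ such that $Z-Z_0$ commutes with $\KH$. So $Z-Z_0$ is a scalar, and $\pi(Z)\in\pi(\alg)$.
\end{proof}

Christensen and Peligrad proved that a derivation of a nest algebra into $\KH$ is implemented by a compact operator \cite{cp}. We obtain the corresponding statement for bounded Hochschild cohomology in degree two.

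\begin{corollary}
For every nest $\N$,
\[
H^2(\alg,\KH)=0\qquad\text{and}\qquad H^2(\alg,\kn)=0.
\]
\end{corollary}
\begin{proof}
Let $\mathcal{X}$ be either $\BH$ or $\alg$, and let $c$ be a bounded $2$-cocycle with values in $\mathcal{X}\cap\KH$. Since $H^2(\alg,\mathcal{X})=0$ \cite{lan}, there is a bounded linear map $\psi:\alg\to\mathcal{X}$ with
\[
c(S,T)=S\psi(T)-\psi(ST)+\psi(S)T.
\]
This identity shows that $\pi\psi$ vanishes on products of two elements of $\kn$. By the Erdos density theorem it vanishes on $\kn$. It therefore induces a derivation of $\pi(\alg)$ into $\pi(\mathcal{X})$. By Proposition \ref{derivation} or Theorem \ref{inner}, this derivation is implemented by $\pi(Z)$ for some $Z\in\mathcal{X}$. The map $T\mapsto\psi(T)-(ZT-TZ)$ takes values in $\mathcal{X}\cap\KH$, and its coboundary is $c$.
\end{proof}

\section{SPATIAL AND NON-SPATIAL ISOMORPHISMS}

An automorphism of $\Q$ need not preserve $\pi(\alg)$. In this section we construct many outer automorphisms that do.

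We fix an orthonormal basis $(e_n)_{n\in\mathbb{N}}$ of $H$, where $\mathbb{N}=\{0,1,\ldots\}$. Let $R_n$ be the projection onto the span of $\{e_i:i<n\}$. We identify a sequence $u\in\mathbb{T}^{\mathbb{N}}$ with the corresponding diagonal unitary. A \textit{scale} is a non-decreasing function $g:\mathbb{N}\to\mathbb{N}$ with $g(n)>n$ for all $n$. For a scale $g$ we put
\begin{gather*}
\osc_g(u,n)=\max\{|u(i)-u(j)|: n\leq i,j\leq g(n)\},\\
G_g=\{u\in\mathbb{T}^{\mathbb{N}}:\lim_n\osc_g(u,n)=0\}.
\end{gather*}
Since $\osc_g(uv,n)\leq\osc_g(u,n)+\osc_g(v,n)$, the set $G_g$ is a group. It contains the eventually constant sequences. If $g(n)\leq h(n)$ for all large $n$, we write $g\leq^*h$; in that case $G_h\subseteq G_g$.

The following lemma is essentially contained in \cite[Section 1]{far}.

\begin{lemma}\label{commute}
\begin{enumerate}
\item For every $x\in\Q$ there is a scale $g$ such that $\pi(G_g)$ commutes with $x$.
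\item For every scale $g$ there are $w\in G_g$ and $x\in\Q$ with $\pi(w)x\neq x\pi(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x=\pi(X)$. We choose $0=n_0<n_1<\cdots$ such that
\[
\|R_{n_{j+2}}^{\perp}XR_{n_{j+1}}\|+\|R_{n_{j+1}}XR_{n_{j+2}}^{\perp}\|<2^{-j},
\]
and a scale $g$ with $g(n_j)\geq n_{j+2}$. Put $E_j=R_{n_{j+1}}-R_{n_j}$. Then $X$ differs by a compact operator from $X'=\sum_{|j-k|\leq1}E_jXE_k$. Let $u\in G_g$. For $|j-k|\leq1$, the commutator of $u$ and $E_jXE_k$ has norm at most $2\|X\|\osc_g(u,n_{\min(j,k)})$. Thus $uX'-X'u$ is block tridiagonal, with finite rank blocks whose norms tend to zero. Hence it is compact.

(2) Let $m_0=0$ and $m_{j+1}=g(m_j)$. Put $w(n)=\exp(i\sqrt{j})$ for $m_j\leq n<m_{j+1}$. For such $n$ we have $\osc_g(w,n)\leq\sqrt{j+2}-\sqrt{j}$, so $w\in G_g$. The sequence $w$ does not converge. Hence $\pi(w)$ is not a scalar, and so it is not in the centre of $\Q$.
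\end{proof}

The next lemma places these unitaries in a non-selfadjoint algebra, although the basis $(e_n)$ bears no relation to that algebra. The use of convexity follows Arveson's construction of quasicentral approximate units \cite{arv}.

\begin{lemma}\label{inside}
Let $\A$ be a w*-closed subalgebra of $\BH$ that contains a sequence $(K_n)$ of compact operators converging strongly to $I$. Then $G_g\subseteq\A+\KH$ for some scale $g$.
\end{lemma}
\begin{proof}
The sequence $(R_n-K_n)$ is bounded and converges strongly to zero, so it converges weakly to zero in the Banach space $\KH$. By Mazur's theorem, each of its tails has convex combinations of arbitrarily small norm. We can therefore choose integers $0=n_0<n_1<\cdots$ and, for $j\geq1$, operators
\[
D_j\in\operatorname{conv}\{R_n:n_j\leq n\leq n_{j+1}\},\qquad C_j\in\A\cap\KH,
\]
such that $\|D_j-C_j\|<2^{-j}$. Put $D_0=C_0=0$. The diagonal operators $D_{j+1}-D_j$ are positive, their sum is $I$, and the $j$-th of them is supported in $[n_j,n_{j+2})$.

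Let $g$ be a scale with $g(n_j)\geq n_{j+2}$. For $u\in G_g$ we put
\[
U=\sum_{j\geq0}u(n_j)(D_{j+1}-D_j).
\]
The $n$-th diagonal entry of $U$ is a convex combination of numbers $u(n_j)$ with $n_j\leq n<n_{j+2}$. Hence the entries of the diagonal operator $u-U$ tend to zero, and $u-U$ is compact. Lemma \ref{series}, applied with $T_j'=u(n_j)(C_{j+1}-C_j)$, shows that $U\in\A+\KH$.
\end{proof}

The last lemma will be used at limit ordinals.

\begin{lemma}\label{limit}
Let $h_0\leq^*h_1\leq^*\cdots$ be scales, and let $u_k\in\mathbb{T}^{\mathbb{N}}$ satisfy $u_{k+1}u_k^*\in G_{h_k}$ for all $k$. Then there is a $u\in\mathbb{T}^{\mathbb{N}}$ with $uu_k^*\in G_{h_k}$ for all $k$.
\end{lemma}
\begin{proof}
Let $v_k=u_{k+1}u_k^*$. Since $v_k\in G_{h_l}$ for $l\leq k$, there is an $m_k\geq k$ such that $\osc_{h_l}(v_k,n)\leq2^{-k}$ whenever $l\leq k$ and $h_l(n)>m_k$. We define
\[
v_k'(n)=v_k(\max(n,m_k))\,\overline{v_k(m_k)}.
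\]
Then $v_k'(n)=1$ for $n\leq m_k$, and $v_k'v_k^*$ is eventually constant. The number $\osc_{h_l}(v_k',n)$ is zero if $h_l(n)\leq m_k$, and it is at most $\osc_{h_l}(v_k,n)$ otherwise. So, for $l\leq k$, it is bounded by $2^{-k}$ and tends to zero as $n\to\infty$.

At each coordinate the product $\prod_{k\geq l}v_k'$ has only finitely many factors different from $1$. By dominated convergence,
\[
\osc_{h_l}\Big(\prod_{k\geq l}v_k',n\Big)\leq\sum_{k\geq l}\osc_{h_l}(v_k',n)\longrightarrow0.
\]
We put $u=u_0\prod_{k\geq0}v_k'$. Then $uu_l^*=\prod_{k<l}v_k'v_k^*\cdot\prod_{k\geq l}v_k'\in G_{h_l}$ for every $l$.
\end{proof}

The hypothesis $\mathfrak{d}=\aleph_1$ means that there are functions $f_{\lambda}:\mathbb{N}\to\mathbb{N}$, $\lambda<\omega_1$, such that every $f:\mathbb{N}\to\mathbb{N}$ satisfies $f\leq^*f_{\lambda}$ for some $\lambda$. It follows from CH. The counting argument below is attributed in \cite{far} to Geschke.

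\begin{proposition}\label{many}
Assume that $\mathfrak{d}=\aleph_1$, and let $\A$ be as in Lemma \ref{inside}. Then there are $2^{\aleph_1}$ $*$-automorphisms $\alpha$ of $\Q$ with the following property. On every countable subset of $\Q$, the map $\alpha$ agrees with conjugation by a unitary in $\pi(\A)\cap\pi(\A)^*$.
\end{proposition}
\begin{proof}
Every countable family of functions has a scale as an upper bound for $\leq^*$. Using Lemmas \ref{commute} and \ref{inside}, we choose recursively scales $g_{\lambda}$, sequences $w_{\lambda}$ and elements $x_{\lambda}\in\Q$, for $\lambda<\omega_1$. Writing $G_{\lambda}=G_{g_{\lambda}}$, we require that:
\begin{enumerate}
\item[(i)] $G_0\subseteq\A+\KH$;
\item[(ii)] $f_{\lambda}\leq^*g_{\lambda}$, and $g_{\mu}\leq^*g_{\lambda}$ for $\mu<\lambda$;
\item[(iii)] $w_{\lambda}\in G_{\lambda}$, and $\pi(w_{\lambda})$ does not commute with $x_{\lambda}$;
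\item[(iv)] $\pi(G_{\lambda+1})$ commutes with $x_{\lambda}$.
\end{enumerate}

Next we define $u_t\in\mathbb{T}^{\mathbb{N}}$, for all $\lambda<\omega_1$ and $t\in\{0,1\}^{\lambda}$, in such a way that
\begin{equation}\label{coherent}
u_tu_{t|\mu}^*\in G_{\mu}\qquad\text{for all }\mu<\lambda.
\end{equation}
We start with $u_{\emptyset}=1$. For $t\in\{0,1\}^{\lambda}$ we put $u_{t0}=u_t$ and $u_{t1}=w_{\lambda}u_t$. If $\lambda$ is a limit ordinal, we take ordinals $\mu_k$ increasing to $\lambda$ and obtain $u_t$ from Lemma \ref{limit}, applied to the sequences $u_{t|\mu_k}$ and the scales $g_{\mu_k}$. The groups $G_{\mu}$ decrease, so (\ref{coherent}) is preserved at every step. Taking $\mu=0$, we see that $u_t$ and $u_t^*$ belong to $\A+\KH$.

Let $\sigma\in\{0,1\}^{\omega_1}$ and $x\in\Q$. By (ii) and Lemma \ref{commute}, $\pi(G_{\mu})$ commutes with $x$ for some $\mu$. By (\ref{coherent}), the element
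\[
\alpha_{\sigma}(x)=\pi(u_{\sigma|\lambda})\,x\,\pi(u_{\sigma|\lambda})^*
\]
does not depend on $\lambda\geq\mu$. A single $\lambda$ serves for countably many $x$. Hence $\alpha_{\sigma}$ is a $*$-homomorphism with the required property. The same formula with $u_{\sigma|\lambda}^*$ in place of $u_{\sigma|\lambda}$ defines its inverse.

Finally, suppose that $\sigma$ and $\tau$ first differ at $\lambda$. By (iv), $\alpha_{\sigma}(x_{\lambda})$ and $\alpha_{\tau}(x_{\lambda})$ are computed with the unitaries $u_{\sigma|(\lambda+1)}$ and $u_{\tau|(\lambda+1)}$. These unitaries differ by the factor $w_{\lambda}$. By (iii), $\alpha_{\sigma}(x_{\lambda})\neq\alpha_{\tau}(x_{\lambda})$.
\end{proof}

We are ready to answer the question of the introduction.

\begin{theorem}\label{main}
Let $\A_1$ and $\A_2$ be subalgebras of $\BH$, each of which contains a nest algebra or a causal algebra.
\begin{enumerate}
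\item Assume {\rm OCA}. Then every algebra isomorphism $\varphi:\pi(\A_1)\to\pi(\A_2)$ is spatial. That is, there is a Fredholm operator $F$ such that $\varphi(a)=\pi(F)a\pi(F)^{-1}$ for all $a\in\pi(\A_1)$.
\item Assume {\rm CH}, or only that $\mathfrak{d}=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$. Then $\pi(\A_1)$ has $2^{\aleph_1}$ completely isometric automorphisms that are not spatial. They can be chosen outside the norm closure of the set of elementary operators $a\mapsto\sum_{i=1}^nx_iay_i$ with $x_i,y_i\in\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebras $\pi(\A_1)$ and $\pi(\A_2)$ are ample, by Theorem \ref{ample} and Example \ref{cone}.

(1) By Corollary \ref{polar}, $\varphi(a)=s\alpha(a)s^{-1}$. Under OCA every $*$-automorphism of $\Q$ is inner \cite[Theorem 1]{far}, so $\alpha$ is conjugation by a unitary $u\in\Q$. We choose $F$ with $\pi(F)=su$.

(2) Let $\A$ be a nest algebra or a causal algebra contained in $\A_1$. It satisfies the hypothesis of Lemma \ref{inside}, by the Erdos density theorem or by Example \ref{cone}. Let $\alpha$ be one of the automorphisms given by Proposition \ref{many}. At each point of $\Q$, both $\alpha$ and $\alpha^{-1}$ agree with conjugation by a unitary in $\pi(\A)\cap\pi(\A)^*$. Hence $\alpha$ restricts to a completely isometric automorphism of $\pi(\A_1)$. By the uniqueness assertion of Theorem \ref{extension}, these $2^{\aleph_1}$ restrictions are distinct. On the other hand, $\Q$ has cardinality $2^{\aleph_0}$. So there are only $2^{\aleph_0}$ elementary operators, and only $2^{\aleph_0}$ limits of sequences of them.
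\end{proof}

Each of CH and OCA is consistent with ZFC, provided that ZFC is consistent (see \cite{far}). We therefore have the following corollary.

\begin{corollary}
If {\rm ZFC} is consistent, then each of the following statements is consistent with {\rm ZFC}:
\begin{enumerate}
\item All algebra isomorphisms between nest algebras modulo the compact operators are spatial.
\item For every nest $\N$, the algebra $\alg/\kn$ has a non-spatial automorphism.
\end{enumerate}
\end{corollary}

\begin{remark}
The Open Colouring Axiom enters the proof only through the Calkin algebra. Thus, by Corollary \ref{polar} and the case $\N=\{0,I\}$, the following statements are equivalent in ZFC:
\begin{enumerate}
\item Every $*$-automorphism of $\Q$ is inner.
\item Every algebra isomorphism between ample subalgebras of $\Q$ is spatial.
\item Every algebra isomorphism between nest algebras modulo the compact operators is spatial.
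\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{aa} G. Andreolas and M. Anoussis, \textit{Compact multiplication operators on nest algebras}, arXiv preprint (2016).
\bibitem{ad} C. Apostol and K. R. Davidson, \textit{Isomorphisms modulo the compact operators of nest algebras II}, Duke Math. J. \textbf{56} (1988), 101--127.
\bibitem{ag} C. Apostol and F. Gilfeather, \textit{Isomorphisms modulo the compact operators of nest algebras}, Pacific J. Math. \textbf{122} (1986), 263--286.
\bibitem{arv} W. Arveson, \textit{Notes on extensions of C*-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.
\bibitem{bdf} L. G. Brown, R. G. Douglas and P. A. Fillmore, \textit{Unitary equivalence modulo the compact operators and extensions of C*-algebras}, Lecture Notes in Math. \textbf{345}, Springer (1973), 58--128.
\bibitem{chr} E. Christensen, \textit{Derivations of nest algebras}, Math. Ann. \textbf{229} (1977), 155--161.
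\bibitem{cp} E. Christensen and C. Peligrad, \textit{Commutants of nest algebras modulo the compact operators}, Invent. Math. \textbf{56} (1980), 113--116.
\bibitem{cf} S. Coskey and I. Farah, \textit{Automorphisms of corona algebras, and group cohomology}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3611--3630.
\bibitem{dav} K. R. Davidson, \textit{Nest algebras}, Longman Scientific \& Technical (1988).
\bibitem{dw} K. R. Davidson and B. H. Wagner, \textit{Automorphisms of quasitriangular algebras}, J. Funct. Anal. \textbf{59} (1984), 612--627.
\bibitem{fam} T. Fall, W. Arveson and P. Muhly, \textit{Perturbations of nest algebras}, J. Operator Theory \textbf{1} (1979), 137--150.
\bibitem{far} I. Farah, \textit{All automorphisms of the Calkin algebra are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.
\bibitem{far2} I. Farah, \textit{Automorphisms of the Calkin algebra preserve the Fredholm index}, arXiv:2612.19007.
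\bibitem{fgvv} I. Farah, S. Ghasemi, A. Vaccaro and A. Vignati, \textit{Corona rigidity}, arXiv:2201.11618.
\bibitem{gm} F. Gilfeather and R. L. Moore, \textit{Isomorphisms of certain CSL algebras}, J. Funct. Anal. \textbf{67} (1986), 264--291.
\bibitem{kap} I. Kaplansky, \textit{Ring isomorphisms of Banach algebras}, Canad. J. Math. \textbf{6} (1954), 374--381.
\bibitem{lan} E. C. Lance, \textit{Cohomology and perturbations of nest algebras}, Proc. London Math. Soc. (3) \textbf{43} (1981), 334--356.
\bibitem{oka} T. Okayasu, \textit{Polar decomposition for isomorphisms of C*-algebras}, T\^ohoku Math. J. \textbf{26} (1974), 541--554.
\bibitem{pw} N. C. Phillips and N. Weaver, \textit{The Calkin algebra has outer automorphisms}, Duke Math. J. \textbf{139} (2007), 185--202.
\bibitem{pla} J. K. Plastiras, \textit{Quasitriangular operator algebras}, Pacific J. Math. \textbf{64} (1976), 543--549.
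\bibitem{ring} J. R. Ringrose, \textit{On some algebras of operators II}, Proc. London Math. Soc. (3) \textbf{16} (1966), 385--402.
\bibitem{sak} S. Sakai, \textit{C*-algebras and W*-algebras}, Springer (1971).
\bibitem{ste} B. Stenstr\"om, \textit{Rings of quotients}, Springer (1975).
\bibitem{tew} K. Tewari, \textit{Complexes over a complete algebra of quotients}, Canad. J. Math. \textbf{19} (1967), 40--57.
\bibitem{utu} Y. Utumi, \textit{On quotient rings}, Osaka Math. J. \textbf{8} (1956), 1--18.
\bibitem{wag} B. H. Wagner, \textit{Derivations of quasitriangular algebras}, Pacific J. Math. \textbf{114} (1984), 243--255.

\end{thebibliography}

\end{document}
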